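\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fin}{fin}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Dual Dedekind finiteness of powers and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set is dually Dedekind finite if it has no non-injective surjection onto itself.
Let $\Sp$ be the set of all $n\in\omega$ such that, for some set $A$, $A^n$ is dually Dedekind finite and $A^{n+1}$ is not.
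Mao and Shen proved that $\Sp=\omega$ is consistent with $\mathsf{ZF}$.
We show that the possible values of $\Sp$ are exactly $\omega$ and the nonempty finite sets closed under all maps $n\mapsto\lfloor n/k\rfloor$.
More generally, we determine which patterns of dually Dedekind finite products can occur together in a model.
We also show that the Mao--Shen theorem holds for sets of reals in the basic Cohen model,
and that it cannot hold for power sets of amorphous sets.
Our theorem on amorphous sets answers two questions of Hu, Mao, and Shen.
\end{abstract}

\maketitle

\section{Introduction}
Dedekind's criterion for a set to be infinite~\cite{Dedekind1888} asks for a non-surjective injection of the set into itself.
A set with no such injection is called \emph{Dedekind finite}.
Interchanging injections and surjections leads to a stronger notion of finiteness, due to Truss~\cite{Truss1974}.

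\begin{definition}
A set is \emph{dually Dedekind infinite} if it has a non-injective surjection onto itself, and \emph{dually Dedekind finite} if it has none.
\end{definition}

Both notions agree with finiteness under the axiom of choice, but neither need do so in $\mathsf{ZF}$;
see \cite{Goldstern1997,Herrlich2015,Panasawatwong2025} for further results.
The dually Dedekind finite sets are closed under subsets and, by \cite[Theorem~1(iv)]{Truss1974}, under finite unions.
They need not be closed under products \cite[Theorem~2(iii)]{Truss1974}. To discuss powers, we define the \emph{spectrum}
\[
\Sp=\{n\in\omega\mid\text{for some set $A$, $A^n$ is dually Dedekind finite and $A^{n+1}$ is not}\}.
\]
The axiom of choice implies $\Sp=\{0\}$. Mao and Shen~\cite{Mao2025} proved the consistency of the opposite extreme:
there may be a sequence $\langle A_n\rangle_{n\in\omega}$ in which each $A_n$ witnesses $n\in\Sp$.

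What lies between these extremes? We give a complete answer.
Say that $S\subseteq\omega$ is \emph{closed under division} if $\lfloor n/k\rfloor\in S$ whenever $n\in S$ and $k\geqslant1$.
Throughout, we assume that $\mathsf{ZF}$ is consistent.

\begin{theorem}\label{spectra}
$\mathsf{ZF}$ proves that $\Sp$ is either $\omega$ or a nonempty finite set closed under division.
Conversely, for every nonempty finite $S\subseteq\omega$ closed under division, it is consistent with $\mathsf{ZF}$ that $\Sp=S$.
\end{theorem}

Let $\mathsf{P}_n$ be the principle ``for all $A$, if $A^n$ is dually Dedekind finite, then so is $A^{n+1}$.''
By Theorem~\ref{spectra}, for $m,n\geqslant1$, $\mathsf{P}_m$ implies $\mathsf{P}_n$ in $\mathsf{ZF}$ if and only if $m=\lfloor n/k\rfloor$ for some $k\geqslant1$.
For example, $\mathsf{P}_2$ implies $\mathsf{P}_n$ for all $n\geqslant4$, but it does not imply $\mathsf{P}_3$.

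We obtain Theorem~\ref{spectra} from a similar classification for arbitrary finite products.
Let $\Omega$ be the set of eventually zero sequences of natural numbers, with componentwise order and addition, and let $u_0,u_1,\dots$ be its unit vectors.
We regard $\omega^r$ as a subset of $\Omega$ by appending zeros.
For $\Delta,\Delta'\subseteq\Omega$, let $\Delta+\Delta'=\{e+e'\mid e\in\Delta,e'\in\Delta'\}$,
and let $m\Delta$ be the sum of $m$ copies of $\Delta$, with $0\Delta=\{0\}$.

\begin{definition}
A \emph{pattern} is a downward closed set $P\subseteq\omega^r$, where $r\geqslant1$, that contains $u_0,\dots,u_{r-1}$.
\begin{enumerate}
  \item $P$ is \emph{realized} by nonempty sets $B_0,\dots,B_{r-1}$ if, for all $f\in\omega^r$,
        $\prod_{j<r}B_j^{f_j}$ is dually Dedekind finite exactly when $f\in P$.
  \item $P$ is \emph{derived} from a downward closed set $D\subseteq\Omega$ if there are nonempty finite sets $\Delta_0,\dots,\Delta_{r-1}\subseteq D$ such that
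        \[
        P=\{f\in\omega^r\mid f_0\Delta_0+\dots+f_{r-1}\Delta_{r-1}\subseteq D\}.
        \]
  \item A nonempty set $\mathcal{I}$ of patterns is an \emph{ideal} if every pattern derived from a member of $\mathcal{I}$ is in $\mathcal{I}$,
        and any two members of $\mathcal{I}$ are derived from a common member of $\mathcal{I}$.
\end{enumerate}
\end{definition}

Derivation amounts to substituting polynomials for variables, so it is reflexive and transitive.
By Dickson's lemma, a pattern is determined by $r$ and the finitely many minimal elements of its complement in $\omega^r$.
Thus patterns can be coded by natural numbers.

\begin{theorem}\label{patterns}
$\mathsf{ZF}$ proves that the realized patterns form an ideal.
Conversely, every ideal $\mathcal{I}$ is the set of realized patterns in some permutation model.
If $\mathcal{I}$ is given by an arithmetical formula that provably defines an ideal,
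then it is consistent with $\mathsf{ZF}$ that $\mathcal{I}$ is the set of realized patterns.
\end{theorem}

The sets $A_n$ ($n\geqslant1$) of Mao and Shen are infinite, Dedekind finite, countable unions of finite sets, so they cannot be linearly ordered.
We show that sets of reals can be used instead. This happens already in the basic Cohen model,
where the Boolean prime ideal theorem holds~\cite{Halpern1971}.

\begin{theorem}\label{reals}
In the basic Cohen model, for every nonempty downward closed $D\subseteq\Omega$, there is a sequence $\langle A_i\rangle_{i\in\omega}$ of nonempty sets of reals
such that, for all $e\in\Omega$, $\prod_iA_i^{e_i}$ is dually Dedekind finite if and only if $e\in D$.
\end{theorem}

The choice $D=\{e\mid e_n\leqslant n\text{ for all }n\}$ gives the theorem of~\cite{Mao2025}.

Another strengthening of that theorem was proposed by Hu, Mao, and Shen~\cite{Hu2025}.
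An infinite set is \emph{amorphous} if all its subsets are finite or cofinite.
They proved that every amorphous set of projective type (see Section~\ref{secamorphous}) has a dually Dedekind infinite power set \cite[Theorem~3.2]{Hu2025}.
They asked whether the converse holds, and whether the sets $A_n$ in the Mao--Shen theorem can be power sets of amorphous sets \cite[Questions~6.1 and~6.2]{Hu2025}.
The answers are yes and no, respectively.

\begin{theorem}[$\mathsf{ZF}$]\label{amorphous}
For every amorphous set $A$, the following are equivalent.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item $A$ is of projective type.
  \item $\mathscr{P}(A)$ is dually Dedekind infinite.
  \item $\mathscr{P}(A)^n$ is dually Dedekind infinite for some $n\in\omega$.
\end{enumerate}
\end{theorem}

\section{The main construction}
In this section we prove Theorems~\ref{spectra} and~\ref{patterns}.
Working with atoms and the axiom of choice, we build a permutation model (see \cite[Chap.~4]{Jech1973}) from the automorphism group of a countable homogeneous structure.
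The passage to $\mathsf{ZF}$ is made at the end, by a transfer theorem of Pincus.

The atoms will be arranged in levels, with a generic function leading from higher levels to lower ones.
A device of this kind was used for another purpose by Peng, Shen, and Wu~\cite{Peng2022}.
Since we must control every set in the model, we add further atoms, called keys, which supply the surjections needed to exclude unwanted patterns.

Fix a downward closed $D\subseteq\Omega$ containing all unit vectors, and a function $\tau:\omega\to\omega$ that takes every value infinitely often.
For $e\in\Omega$, let $\|e\|=\sum_i(i+1)e_i$. For each $N$, only finitely many $e$ satisfy $\|e\|\leqslant N$.

We consider sets of points in which each point $a$ is either \emph{ordinary} or a \emph{key}, and has a \emph{level} $\ell(a)\in\omega$.
For a finite set $s$ of points, define $d(s)\in\Omega$ by
\[
d(s)_i=|\{a\in s\mid a\text{ is ordinary and }\tau(\ell(a))=i\}|.
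\]
If $s$ contains an ordinary point, and $l$ is the least level of such a point, let
\[
\rho(s)=
\begin{cases}
l                  & \text{if $d(s)\notin D$,}\\
\min\{l,\|d(s)\|\} & \text{if $d(s)\in D$.}
\end{cases}
\]
In this section, a \emph{structure} is a set $X$ of points equipped with
\begin{enumerate}[label=(S\arabic*)]
  \item an element $c(s)\in s$, for each nonempty finite $s\subseteq X$;
  \item a permutation $\mu_\theta$ of the ordinary points of $X$ of level $\ell(\theta)$, with $\mu_\theta^2=\mathrm{id}$, for each key $\theta\in X$;
  \item a finite set $F(s)\subseteq X$, for each nonempty finite $s\subseteq X$, such that if $s$ contains an ordinary point,
        then $F(s)$ consists of ordinary points of level less than $\rho(s)$.
\end{enumerate}
A set $Y\subseteq X$ is \emph{closed} if $F(s)\subseteq Y$ for all nonempty finite $s\subseteq Y$, and $\mu_\theta(a)\in Y$ whenever $\theta,a\in Y$ and $\mu_\theta(a)$ is defined.
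A \emph{substructure} is a closed set with the induced operations, and an \emph{embedding} is an isomorphism onto a substructure.
Isomorphisms are required to preserve levels and the property of being a key.

\begin{lemma}\label{glue}
Let $X_0,\dots,X_p$ be finite structures, any two of which intersect in a common substructure.
Call a subset of $W=\bigcup_iX_i$ \emph{new} if it is included in no $X_i$.
Then $W$ can be made into a structure having every $X_i$ as a substructure.
Moreover, $F$ may be prescribed on the new sets in any way allowed by \textup{(S3)},
and each $\mu_\theta$ may be prescribed to be any involution on the ordinary points $a$ of level $\ell(\theta)$ for which $\{\theta,a\}$ is new.
\end{lemma}
\begin{proof}
If $s$ or $\{\theta,a\}$ is included in some $X_i$, take the values $c(s)$ and $F(s)$, or $\mu_\theta(a)$, from $X_i$.
By hypothesis, they do not depend on $i$.
This defines $\mu_\theta$ as an involution of the ordinary points $a$ of level $\ell(\theta)$ for which $\{\theta,a\}$ is not new.
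Every $X_i$ is now closed, however the remaining values are chosen.
The choices $F(s)=\varnothing$ and $\mu_\theta(a)=a$ are always allowed.
\end{proof}

Up to isomorphism there are countably many finite structures, including the empty one, and by Lemma~\ref{glue} they have the amalgamation property.
Since $c$ enumerates every finite set canonically, $F$ can be coded by countably many finitary functions and relations.
So Fra\"\i ss\'e's theorem \cite[Theorem~7.1.2]{Hodges1993} gives a countable structure $M$ with the following properties.
\begin{enumerate}[label=(M\arabic*)]
  \item For every finite $s\subseteq M$, the least closed set $\cl(s)$ including $s$ is finite.
  \item If $Z$ is a substructure of both $M$ and a finite structure $W$, then $W$ has an embedding into $M$ that is the identity on $Z$.
  \item Every isomorphism between finite substructures of $M$ extends to an automorphism of $M$.
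\end{enumerate}
Thus, when we apply Lemma~\ref{glue} with $X_0$ a substructure of $M$, we may assume afterwards that $W$ is a substructure of $M$.
If $X_i$ was introduced as a copy of a substructure of $M$, the copying map then extends to an automorphism.
We call this \emph{gluing inside $M$}. A copy of $X$ \emph{over} $Z\subseteq X$ is one whose copying map is the identity on $Z$.

Let $M_k$ be the set of ordinary points of $M$ of level $k$, and let $M_{<k}$, $M_{\leqslant k}$, $M_{\geqslant k}$, and $M_{<\omega}$ be the corresponding unions.
None of these sets contains a key. By gluing one-point structures, we see that $M$ has infinitely many ordinary points and infinitely many keys of each level.

\begin{lemma}\label{closure}
Let $E\subseteq M$ be finite and closed.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item $E\cup M_{<\omega}$ is closed.
  \item Let $N\in\omega$. For all sufficiently large $k$, the set $E\cup t\cup M_{<k}$ is closed
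        for every finite $t\subseteq M_{<\omega}$ with $d(t)\in D$ and $\|d(t)\|\leqslant N$.
  \item If $t\subseteq E\cup M_{\leqslant k}$ is finite and $b\in(\cl(E\cup t)\cap M_k)\setminus E$,
        then $\cl(E\cup\{b\})=\cl(E\cup\{a\})$ for some $a\in t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from (S2) and (S3).

For (2), let $k\geqslant N$ exceed the levels of all points of $E$. The involutions attached to the keys of $E$ act within $M_{<k}$.
Let $s\subseteq E\cup t\cup M_{<k}$ be finite with $s\nsubseteq E$. If $s$ meets $M_{<k}$, then $\rho(s)<k$.
Otherwise, the ordinary points of $s$ form a nonempty subset of $t$, so $d(s)\in D$ and $\rho(s)\leqslant N\leqslant k$.
In both cases $F(s)\subseteq M_{<k}$.

For (3), let $O$ be the union of the orbits of the points of $t\cap M_k$ under the group generated by the $\mu_\theta$, where $\theta\in E$ is a key of level $k$.
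Then $E\cup O\cup M_{<k}$ is closed, because each of its finite subsets $s\nsubseteq E$ has $\rho(s)\leqslant k$.
Hence $b\in O$, so $b$ is in the same orbit as some $a\in t$.
\end{proof}

Now let $M$ be the set of atoms, let $\mathcal{G}$ be the automorphism group of $M$, and let $\mathcal{V}$ be the permutation model given by $\mathcal{G}$ and finite supports.
We write $\mathcal{G}_E$ for the pointwise stabilizer of $E$, so that $E$ \emph{supports} $x$ if every $\pi\in\mathcal{G}_E$ fixes $x$.
By (S1), an automorphism that fixes a finite set of atoms setwise fixes it pointwise.

\begin{lemma}\label{support}
Every $x\in\mathcal{V}$ has a least finite closed support $\supp(x)$. For $a\in M$, we have $\supp(a)=\cl(\{a\})$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be finite closed supports of $x$. We show that $Z=X\cap Y$ supports $x$.

We first claim that $\pi_0x=\pi_1x$ whenever $\pi_0,\pi_1\in\mathcal{G}_Z$ and $\pi_0X\cap\pi_1X=Z$.
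Let $R=\cl(\pi_0X\cup\pi_1X)$. For $i<2$, take an isomorphism $h_i$ from $\cl(X\cup Y)$ onto a structure $R_i$ as follows.
On $X$, $h_i$ agrees with $\pi_i$. On $Y\setminus Z$, $h_0$ and $h_1$ agree and take values outside $R$.
All other values of $h_0$ and $h_1$ are distinct fresh points.
Then $R_i\cap R=\pi_iX$ and $R_0\cap R_1=h_0[Y]$ are common substructures, so we can glue $R,R_0,R_1$ inside $M$.
We obtain $\sigma_0,\sigma_1\in\mathcal{G}$ such that $\sigma_i$ agrees with $\pi_i$ on $X$, and $\sigma_0$ agrees with $\sigma_1$ on $Y$.
Hence $\pi_0x=\sigma_0x=\sigma_1x=\pi_1x$, as claimed.

Now let $\pi\in\mathcal{G}_Z$. By gluing a fresh copy of $X$ over $Z$ to $\cl(X\cup\pi X)$,
we find $\sigma\in\mathcal{G}_Z$ with $\sigma X\cap(X\cup\pi X)=Z$. By the claim, $x=\sigma x=\pi x$.

Finally, let $Z$ be any finite closed set with $a\notin Z$.
Gluing $\cl(Z\cup\{a\})$ to a fresh copy of itself over $Z$ gives an element of $\mathcal{G}_Z$ that moves $a$.
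Hence $a\in\supp(a)$, and the second assertion follows.
\end{proof}

It follows that $\supp(\pi x)=\pi\supp(x)$, and that the support of a tuple is the closure of the union of the supports of its coordinates.
For a finite closed set $E$, write
\[
[x]_E=\cl(E\cup\supp(x)).
\]
A \emph{chain over $E$} is a sequence $\langle x_q\rangle_{q\in\omega}$ of distinct elements of $\mathcal{V}$ such that $[x_q]_E\subseteq[x_{q+1}]_E$ for all $q$.
The sequence itself need not be in $\mathcal{V}$. A chain over $E$ is also a chain over every larger finite closed set.
The next lemma translates into supports the description of dual Dedekind infinity by trees used in \cite{Truss1974,Panasawatwong2025}.

\begin{lemma}\label{chain}
A set $B\in\mathcal{V}$ is dually Dedekind infinite in $\mathcal{V}$ if and only if there is a chain of elements of $B$ over some finite closed set.
\end{lemma}
\begin{proof}
Let $g:B\to B$ be a non-injective surjection with a finite closed support $E$.
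Since $g$ is injective on its periodic points, some $x_0\in B$ is not periodic.
Choose $x_1,x_2,\dots$ with $g(x_{q+1})=x_q$. The $x_q$ are distinct because $x_0$ is not periodic.
Since $[x_{q+1}]_E$ supports $x_q$, they form a chain over $E$.

Conversely, let $\langle x_q\rangle_{q\in\omega}$ be a chain in $B$ over $E$, where we may assume that $E$ supports $B$.
If $\bigcup_q[x_q]_E$ is finite, then it supports the sequence, so $B$ is even Dedekind infinite in $\mathcal{V}$.
Otherwise, after passing to a subsequence, the sets $[x_q]_E$ have distinct sizes.
Then the $\mathcal{G}_E$-orbits $O_q\subseteq B$ of the $x_q$ are pairwise disjoint.
If $\pi\in\mathcal{G}_E$ fixes $x_{q+1}$, then it fixes $[x_{q+1}]_E$ setwise, hence pointwise, and so it fixes $x_q$.
Thus $\pi x_{q+1}\mapsto\pi x_q$ ($\pi\in\mathcal{G}_E$) defines a surjection from $O_{q+1}$ onto $O_q$.
The union of these maps, extended by the identity on the rest of $B$, is a non-injective surjection from $B$ onto $B$ supported by $E$.
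\end{proof}

For a nonempty set $B\in\mathcal{V}$, define
\begin{align*}
\Delta_k(B) & =\{d(t)\mid t\subseteq\supp(x)\cap M_{\geqslant k}\text{ for some }x\in B\},\\
\Delta(B)   & =\textstyle\bigcap_{k\in\omega}\Delta_k(B).
\end{align*}
The sets $\Delta_k(B)$ contain $0$ and decrease as $k$ increases.
The heart of the argument is that $\Delta(B)$ determines how $B$ behaves in products.

\begin{lemma}\label{key}
Let $B_0,\dots,B_{m-1}$ be nonempty and dually Dedekind finite in $\mathcal{V}$. Then every $\Delta(B_j)$ is finite,
and $\prod_{j<m}B_j$ is dually Dedekind finite in $\mathcal{V}$ if and only if $\sum_{j<m}\Delta(B_j)\subseteq D$.
\end{lemma}

Its proof rests on two lemmas, each of which uses a key to build a chain.

\begin{lemma}\label{high}
Let $B$ be nonempty and dually Dedekind finite in $\mathcal{V}$, and let $E$ be a finite closed support of $B$.
\begin{enumerate}[label=\upshape(\arabic*)]
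  \item $\supp(x)\subseteq E\cup M_{<\omega}$ for all $x\in B$.
  \item $\Delta(B)$ is a finite subset of $D$, and $\Delta_k(B)=\Delta(B)$ for all sufficiently large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) or (2) fails. Fix a key $\theta\notin E$, and let $E'=\cl(E\cup\{\theta\})$.
Let $U=M$ if (1) fails, and let $U=E'\cup M_{<\omega}$ otherwise.
By Lemma~\ref{closure}(1), $[x]_{E'}\subseteq U$ for all $x\in B$.
We show that every finite $Y\subseteq U$ is included in $[x]_{E'}$ for some $x\in B$.
Since $U$ is infinite, a recursion then gives a chain in $B$ over $E'$, contrary to Lemma~\ref{chain}.

Let $Z=\cl(E'\cup Y)$. We first find $y\in B$ and a nonempty $t\subseteq\supp(y)\setminus E$
such that (S3) allows $Y\setminus E'$ as a value of $F$ at $t\cup\{\theta\}$.

\textsc{Case~1}. (1) fails. Take $y\in B$ whose support contains a key outside $E$, and let $t$ consist of this key.
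Then (S3) imposes no restriction at $t\cup\{\theta\}$.

\textsc{Case~2}. (1) holds and (2) fails. Since the sets $\Delta_k(B)$ decrease, none of them is a finite subset of $D$.
Let $k$ exceed the levels of all points of $Z$.
There are $y\in B$ and $t\subseteq\supp(y)\cap M_{\geqslant k}$ such that $d(t)\notin D$ or $\|d(t)\|\geqslant k$.
Then $t$ is nonempty and disjoint from $E$, $\rho(t\cup\{\theta\})\geqslant k$, and $Y\setminus E'\subseteq M_{<k}$.

In either case, take a copy of $[y]_E$ over $E$ that meets $Z$ only in $E$, and let $t'$ be the copy of $t$.
The set $t'\cup\{\theta\}$ is new, so we can glue $Z$ and this copy inside $M$ with $F(t'\cup\{\theta\})=Y\setminus E'$.
Then $t'=\pi t$ for some $\pi\in\mathcal{G}_E$. Hence $x=\pi y$ is in $B$, and $Y\subseteq[x]_{E'}$.
\end{proof}

\begin{lemma}\label{low}
Let $E$ be a finite closed support of a set $B\in\mathcal{V}$, and let $L\subseteq M_k$ be infinite.
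Suppose that for every finite $s\subseteq L$ there is a $y\in B$ with $s\subseteq[y]_E\subseteq E\cup M_{\leqslant k}$.
Then $B$ is dually Dedekind infinite in $\mathcal{V}$.
\end{lemma}
\begin{proof}
Recursively choose $a_n\in L\setminus L_n$, where $L_n=\cl(E\cup\{a_i\mid i<n\})$.
Call a set of the form $\sigma L_n$, with $\sigma\in\mathcal{G}_E$, an \emph{$n$-stage}.
Fix a key $\theta\notin E$ of level $k$, and let $E'=\cl(E\cup\{\theta\})$.
We claim that for every $n$-stage $K$ there are $x\in B$, $n'>n$, and an $n'$-stage $K'$ such that
\begin{equation}\label{step}
K\subseteq[x]_E\subseteq\cl(E'\cup K').
\end{equation}

Let $K=\sigma L_n$, take $y\in B$ with $L_n\subseteq[y]_E\subseteq E\cup M_{\leqslant k}$, and let $X=[\sigma y]_E$.
Then $E\subseteq K\subseteq X\subseteq E\cup M_{\leqslant k}$.
Let $p=|(X\setminus K)\cap M_k|$, let $n'=n+p+k+1$, and let $Z=\cl(E'\cup K)$.
Take a copy $X'$ of $X$ and a copy $K'$ of $\sigma L_{n'}$, both over $K$, such that any two of $Z,X',K'$ intersect exactly in $K$.
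The set $t$ of ordinary points of level $k$ in $K'\setminus K$ has at least $p+k+1$ elements, so $\rho(t\cup\{\theta\})=k$.
Since $\theta\in Z\setminus K$, every set containing both $\theta$ and a point outside $Z$ is new.
We can therefore glue $Z,X',K'$ inside $M$ in such a way that
\begin{itemize}
  \item $\mu_\theta$ exchanges the $p$ points of level $k$ in $X'\setminus K$ with $p$ points of $t$;
  \item $F(t\cup\{\theta\})$ is the set of points of level less than $k$ in $X'\setminus K$.
\end{itemize}
Then $X'\subseteq\cl(E'\cup K')$. Moreover, $K'$ is an $n'$-stage, and $X'=[\pi\sigma y]_E$ for some $\pi\in\mathcal{G}_E$.
This proves \eqref{step} with $x=\pi\sigma y$.

Starting from the $0$-stage $K_0=E$ and applying the claim repeatedly, we obtain stages $K_q$ of unbounded size and elements $x_q\in B$ such that
\[
K_q\subseteq[x_q]_{E'}\subseteq\cl(E'\cup K_{q+1})\subseteq[x_{q+1}]_{E'}.
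\]
A subsequence of $\langle x_q\rangle_{q\in\omega}$ is a chain over $E'$, so Lemma~\ref{chain} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
The sets $\Delta(B_j)$ are finite by Lemma~\ref{high}(2). Let $B=\prod_{j<m}B_j$ and $\Gamma=\sum_{j<m}\Delta(B_j)$.

Given $e^j\in\Delta(B_j)$ for $j<m$ and $k\in\omega$, choose successively $x_j\in B_j$ and $t_j\subseteq\supp(x_j)\cap M_{\geqslant k}$ with $d(t_j)=e^j$,
such that the levels in $t_j$ exceed all levels in the earlier sets.
Then $\bigcup_jt_j$ witnesses $\sum_je^j\in\Delta_k(B)$. Hence $\Gamma\subseteq\Delta(B)$.
If $B$ is dually Dedekind finite, Lemma~\ref{high}(2) now gives $\Gamma\subseteq D$.

For the converse, suppose that $\Gamma\subseteq D$ and that $B$ is dually Dedekind infinite.
By Lemma~\ref{chain}, there is a chain of tuples $x_q=\langle x_{q,j}\rangle_{j<m}$ in $B$ over a finite closed set $E$ that supports every $B_j$.
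The set $U=\bigcup_q[x_q]_E$ is closed. It is also infinite:
for some $j$, the $x_{q,j}$ take infinitely many values, and if $U$ were finite, it would support an injection from $\omega$ into $B_j$.

Let $N=\max\{\|e\|\mid e\in\Gamma\}$. Take $k$ large enough for Lemma~\ref{closure}(2) and such that $\Delta_k(B_j)=\Delta(B_j)$ for all $j$.
Let $t_q=\bigcup_j\supp(x_{q,j})\cap M_{\geqslant k}$. Then $d(t_q)$ lies below an element of $\Gamma$,
so $d(t_q)\in D$ and $|t_q|\leqslant\|d(t_q)\|\leqslant N$. By Lemmas~\ref{high}(1) and~\ref{closure}(2),
\[
[x_q]_E\subseteq E\cup t_q\cup M_{<k}.
\]
Since the sets $[x_q]_E$ increase, $|U\setminus M_{<k}|\leqslant|E|+N$.
So there is an $l$ such that $U\cap M_l$ is infinite and $U\setminus M_{\leqslant l}$ is finite.
Replacing $E$ by $\cl(E\cup(U\setminus M_{\leqslant l}))$ does not change $U$, so we may assume that $U\subseteq E\cup M_{\leqslant l}$.

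Let $b\in(U\cap M_l)\setminus E$. By Lemma~\ref{closure}(3), for every sufficiently large $q$ there is a $j$ with $b\in[x_{q,j}]_E$.
Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\omega$. Then the sets
\[
L^j=\bigl\{b\in M_l\bigm|\{q\mid b\in[x_{q,j}]_E\}\in\mathcal{U}\bigr\}\qquad(j<m)
\]
cover $(U\cap M_l)\setminus E$, so some $L^j$ is infinite.
Every finite subset of $L^j$ is included in some $[x_{q,j}]_E$, and $[x_{q,j}]_E\subseteq U\subseteq E\cup M_{\leqslant l}$.
By Lemma~\ref{low}, $B_j$ is dually Dedekind infinite, a contradiction.
\end{proof}

We can now describe the products in $\mathcal{V}$. Let $A_i=\bigcup\{M_k\mid\tau(k)=i\}$. The sequence $\langle A_i\rangle_{i\in\omega}$ has empty support.

\begin{theorem}\label{model}
In $\mathcal{V}$, for every $e\in\Omega$, $\prod_iA_i^{e_i}$ is dually Dedekind finite if and only if $e\in D$.
Moreover, every pattern realized in $\mathcal{V}$ is derived from $D$.
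\end{theorem}
\begin{proof}
Fix $i$ and a finite closed set $E$. Since $u_i\in D$, Lemmas~\ref{closure}(2) and~\ref{support} give a $k$ such that
\begin{equation}\label{atom}
a\in[a]_E\subseteq E\cup\{a\}\cup M_{<k}\qquad\text{for all }a\in A_i.
\end{equation}
Taking $E=\varnothing$, we see that $\Delta(A_i)=\{0,u_i\}$.

Suppose that $\langle a_q\rangle_{q\in\omega}$ is a chain in $A_i$ over some $E$.
As $a_q\in[a_{q+1}]_E$, it follows from \eqref{atom} that all $a_q$ lie in $E\cup M_{<k}$.
After passing to a subsequence, they lie outside $E$ and have the same level.
Since $a_0\in[a_q]_E$, Lemma~\ref{closure}(3) gives $a_q\in[a_0]_E$ for all $q$, although $[a_0]_E$ is finite.
Hence $A_i$ is dually Dedekind finite by Lemma~\ref{chain}.

Since $\sum_ie_i\Delta(A_i)=\{e'\mid e'\leqslant e\}$, the first assertion follows from Lemma~\ref{key}.
By the same lemma, a pattern realized by $B_0,\dots,B_{r-1}$ is derived from $D$ by means of $\Delta(B_0),\dots,\Delta(B_{r-1})$.
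\end{proof}

For the transfer, recall that a formula $\psi(y)$ is \emph{boundable} if its quantifiers can be restricted to $\mathscr{P}^\alpha(y)$ for an absolutely defined ordinal $\alpha$.
We use the following case of Pincus's theorem on injectively boundable statements (see \cite{Pincus1972} and \cite[Note~103]{Howard1998}):
if $\varphi$ and $\psi$ are boundable and the sentence
\begin{equation}\label{transfer}
\exists y\,\varphi(y)\wedge\forall y\,(y\text{ is Dedekind finite}\rightarrow\psi(y))
\end{equation}
holds in a permutation model, then it is consistent with $\mathsf{ZF}$.

\begin{proof}[Proof of Theorem~\ref{patterns}]
We first argue in $\mathsf{ZF}$. A singleton realizes a pattern.
If two tuples realize patterns, then their concatenation realizes a pattern from which both are derived.
Suppose that $B_0,\dots,B_{r-1}$ realize $P$, and that $P'$ is derived from $P$ by means of sets $\Delta_j$.
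Let $B_j'$ be the disjoint union of the sets $\prod_iB_i^{e_i}$ for $e\in\Delta_j$.
Up to a bijection, $\prod_j(B_j')^{f_j}$ is a finite disjoint union of products $\prod_iB_i^{e_i}$,
and the vectors $e$ that occur are exactly those in $\sum_jf_j\Delta_j$.
By closure under subsets and finite unions, the $B_j'$ realize $P'$. So the realized patterns form an ideal.

Now let $\mathcal{I}=\{P_n\mid n\in\omega\}$ be an ideal. We define patterns $D_n\subseteq\omega^{r_n}$ in $\mathcal{I}$, starting with $D_0=P_0$.
Given $D_n$, derive $D_n$ and $P_{n+1}$ from a common member of $\mathcal{I}$, and concatenate the two lists of sets $\Delta_j$.
The longer list defines a pattern $D_{n+1}\in\mathcal{I}$ which restricts to $D_n$ on the first $r_n$ coordinates and to $P_{n+1}$ on the others.
Apply Theorem~\ref{model} to $D=\bigcup_nD_n$.
In $\mathcal{V}$, each $P_n$ is realized by a block of consecutive sets $A_i$.
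Every realized pattern is derived from $D$, hence from some $D_n=D\cap\omega^{r_n}$, and so it belongs to $\mathcal{I}$.

Finally, let $\mathcal{I}$ be defined arithmetically. Let $\varphi(y)$ say that every member of $\mathcal{I}$ is realized by subsets of $y$,
and let $\psi(y)$ say that every pattern realized by subsets of $y$ is in $\mathcal{I}$.
Both formulas are boundable, with $\alpha=\omega+\omega$, and \eqref{transfer} holds in $\mathcal{V}$. Hence \eqref{transfer} is consistent with $\mathsf{ZF}$.
Since a finite union of dually Dedekind finite sets is Dedekind finite, \eqref{transfer} implies that $\mathcal{I}$ is the set of realized patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectra}]
The set $\omega$ witnesses $0\in\Sp$. If $A$ witnesses $n\in\Sp$ and $m=\lfloor n/k\rfloor$, then $km\leqslant n<k(m+1)$, so $A^k$ witnesses $m\in\Sp$.
Thus $\Sp$ is closed under division. If $m\geqslant1$ and $n\geqslant m^2$, then $k=\lfloor n/m\rfloor\geqslant m$ satisfies
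$km\leqslant n<km+m\leqslant k(m+1)$, so $m=\lfloor n/k\rfloor$. Hence $\Sp=\omega$ whenever $\Sp$ is infinite.

Conversely, let $S$ be nonempty, finite, and closed under division. Then $0\in S$, and if $S=\{0\}$, the axiom of choice gives $\Sp=S$.
Otherwise $1\in S$. Write $S\setminus\{0\}=\{n_0,\dots,n_{r-1}\}$, and let
\[
P=\{pu_i\mid i<r,\ p\leqslant n_i\}.
\]
The patterns derived from $P$ form an ideal, so by Theorem~\ref{patterns} it is consistent that they are exactly the realized patterns.
Assume this. A number $m\geqslant1$ is then in $\Sp$ if and only if $\{0,\dots,m\}\subseteq\omega^1$ is derived from $P$.
The set $\Delta=\{u_i\}$ shows that $n_i\in\Sp$, so $S\subseteq\Sp$.

Let $m\in\Sp$ with $m\geqslant2$. There is a nonempty finite $\Delta$ with $m\Delta\subseteq P$ and $(m+1)\Delta\nsubseteq P$.
Since $\Delta+\Delta\subseteq P$, all elements of $\Delta$ are multiples of a single $u_i$. Let $pu_i$ be the largest of them.
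Then $mp\leqslant n_i<(m+1)p$, so $p\geqslant1$ and $m=\lfloor n_i/p\rfloor\in S$. Hence $\Sp=S$.
\end{proof}

\section{Sets of reals}
Let $G$ be generic over $V$ for the finite partial functions from $\omega\times\omega$ to $2$,
let $C=\{z_i\mid i\in\omega\}\subseteq2^\omega$ be the set of added Cohen reals,
and let $\mathcal{N}\subseteq V[G]$ be the basic Cohen model (see \cite[Section~5.3]{Jech1973}).
We write $\fin(X)$ for the set of finite subsets of $X$, and $\hat{x}$ for the union of the coordinates of a tuple $x\in\fin(X)^m$.
The following symmetry argument is standard.

\begin{lemma}\label{cohen}
If $g\in\mathcal{N}$ is a partial function from $\fin(C)^m$ to $\fin(C)^m$, then there is a finite $E\subseteq C$
such that $\hat{y}\subseteq E\cup\hat{x}$ whenever $g(x)=y$.
\end{lemma}
\begin{proof}
Let $\dot{g}$ be a name for $g$ with finite support $I\subseteq\omega$, and let $E=\{z_i\mid i\in I\}$.
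Suppose that $g(x)=y$ and $z_i\in\hat{y}\setminus(E\cup\hat{x})$.
Let $\dot{x},\dot{y}$ be the canonical names, and let $p$ force that $\dot{g}$ is a function with $\dot{g}(\dot{x})=\dot{y}$.
Let $\pi$ transpose $i$ with an index outside $I$ that occurs in none of $p,\dot{x},\dot{y}$.
Then $p\cup\pi p$ is a condition forcing $\dot{y}=\dot{g}(\dot{x})=\pi\dot{y}$.
This is impossible, as the Cohen reals are forced to be distinct.
\end{proof}

As in~\cite{Mao2025}, we distribute information among several factors so that all of them are needed to recover it.
Here this is done by covering a rectangle with hooks.

\begin{proof}[Proof of Theorem~\ref{reals}]
Work in $\mathcal{N}$. For each $e\in\Omega\setminus D$, take a \emph{board} whose rows are indexed by $\omega$
and whose columns are indexed by the nonempty finite set $J_e=\{(i,p)\mid p<e_i\}$.
Its \emph{cells} are the triples $(e,k,j)$ with $k\in\omega$ and $j\in J_e$. The \emph{hook} with top row $k$ and column $j$ is
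\[
H(e,k,j)=\{(e,k,j')\mid j'\in J_e\}\cup\{(e,l,j)\mid l<k\}.
\]
There are countably many cells, and $C$ is dense in $2^\omega$.
By intersecting $C$ with disjoint basic open sets, we assign to the cells $w$ pairwise disjoint nonempty sets $C_w\subseteq C$.
For a finite set $H$ of cells, let $T(H)$ consist of all sets formed by picking one element from each $C_w$ with $w\in H$. Define
\[
A_i=\{\varnothing\}\cup\bigcup\bigl\{T(H(e,k,(i,p)))\bigm|e\in\Omega\setminus D,\ k\in\omega,\ p<e_i\bigr\}.
\]
Since $\fin(2^\omega)$ injects into $2^\omega$ in $\mathsf{ZF}$, it suffices to verify the conclusion for these sets.

Let $e\notin D$, and let $R_k$ be the union of rows $0,\dots,k$ of board $e$.
Discarding the reals in the top row maps $T(R_{k+1})$ onto $T(R_k)$, so $\bigcup_kT(R_k)$ is dually Dedekind infinite.
The hooks $H(e,k,j)$, $j\in J_e$, cover $R_k$.
Sending each member of $T(R_k)$ to the tuple of its restrictions to these hooks therefore injects $\bigcup_kT(R_k)$ into $\prod_iA_i^{e_i}$.
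So this product is dually Dedekind infinite.

Let $f\in D$, let $m=\sum_if_i$, and suppose that $g\in\mathcal{N}$ is a non-injective surjection from $\prod_iA_i^{f_i}$ onto itself.
Take $E$ as in Lemma~\ref{cohen}. As in the proof of Lemma~\ref{chain}, in $V[G]$ there are distinct $x_0,x_1,\dots$ with $g(x_{q+1})=x_q$.
The sets $\hat{x}_q\cup E$ increase, and their sizes are unbounded because the $x_q$ are distinct.

For each nonempty coordinate of $x_q$, fix a hook, together with its board, top row, and column, that witnesses the membership of this coordinate in its factor.
Let $K_q$ be the union of these at most $m$ hooks. Then $K_q=\{w\mid C_w\cap\hat{x}_q\neq\varnothing\}$ and $|\hat{x}_q|\leqslant m|K_q|$.
Let $W$ be the finite set of cells $w$ for which $C_w$ meets $E$.
The sets $K_q\setminus W$ increase, and their union $K$ is infinite and meets at most $m$ boards.
So $K$ meets infinitely many rows of some board $e$.

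The highest row of board $e$ that $K_q$ meets is included in $K_q$.
Hence $K$ includes infinitely many rows of this board, and some $K_q$ includes $m+1$ of them.
One of these rows is not the top row of any of the hooks fixed for $x_q$.
Since that row is covered, every $(i,p)\in J_e$ is the column of one of these hooks, and this hook belongs to a coordinate from $A_i$.
Distinct columns require distinct coordinates, so $e\leqslant f$. This contradicts $e\notin D$.
\end{proof}

\section{Power sets of amorphous sets}\label{secamorphous}
We work in $\mathsf{ZF}$ and use the terminology of \cite{Truss1995} and \cite[Section~3]{Hu2025}.
A \emph{pregeometry} on $A$ is a closure operator $\cl:\fin(A)\to\fin(A)$ that has the exchange property and is \emph{locally homogeneous}.
The latter means that, for all closed $X\subseteq Y$ and all $a,b\in Y\setminus X$, some closure-preserving permutation of $Y$ fixes $X$ pointwise,
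sends $a$ to $b$, and extends to a closure-preserving permutation of each closed $Z\supseteq Y$.
A pregeometry is \emph{degenerate} if $\cl(s)=\bigcup_{a\in s}\cl(\{a\})$ for all nonempty $s$.
An amorphous set is \emph{of projective type} if it carries a non-degenerate pregeometry.

Structures now have their usual first-order meaning, and $\acl$ denotes algebraic closure.
The first assertion of the next lemma belongs to the known connection between amorphous sets and strongly minimal theories \cite{Truss1995,Walczak2005};
we include a proof for completeness.
We use two facts of model theory (see \cite[Sections~5.7 and~9.1]{Tent2012}): in a model of a strongly minimal theory,
$\acl$ has the exchange property, and every infinite indiscernible sequence of tuples is totally indiscernible.

\begin{lemma}\label{blocks}
Let $\mathfrak{A}$ be a structure in a countable language whose domain $A$ is amorphous. Then $\acl$ is a pregeometry on $A$.
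If it is degenerate, then there is a $v\geqslant1$ with the following property.
For every finite closed $X$, the set $X\setminus\acl(\varnothing)$ can be partitioned into injective $v$-tuples $\bar{a}_0,\dots,\bar{a}_{p-1}$
such that, for all $i,j<p$, the permutation of $X$ that exchanges $\bar{a}_i$ with $\bar{a}_j$ and fixes all other points is elementary.
\end{lemma}
\begin{proof}
The power set of $A$ is Dedekind finite, and hence so is that of every $A^m$ \cite[Theorem~1(vi)]{Truss1974}.
So the countable family of parameter-free definable subsets of $A^m$ is finite.
Thus there are finitely many types of $m$-tuples, each isolated by a formula.
It follows that $\acl$ takes finite sets to finite sets, and that a finite elementary map can be extended to any further point.
It also follows that, for each formula $\varphi(x,\bar{y})$, the sizes of the finite sets of the form $\varphi(\mathfrak{A},\bar{c})$ are bounded.
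Since $A$ is amorphous, the theory $T$ of $\mathfrak{A}$ is therefore strongly minimal.

For tuples of fixed lengths, the relations ``$x\in\acl(\bar{y})$'' and ``$\bar{x}$ and $\bar{y}$ have the same type''
are defined by formulas, the same ones in all models of $T$.
We may verify a first-order sentence about $\mathfrak{A}$ in any model of $T$ belonging to the inner model $L[T]$, where the axiom of choice holds.
In particular, $\acl$ has the exchange property in $\mathfrak{A}$.

A finite elementary map $h$ of $\mathfrak{A}$ can be extended in two ways.
\begin{enumerate}[label=(\roman*)]
  \item If $a\notin\acl(\dom h)$ and $b\notin\acl(\ran h)$, then $h\cup\{(a,b)\}$ is elementary,
        because $a$ and $b$ satisfy exactly the formulas, over $\dom h$ and $\ran h$ respectively, that define cofinite sets.
  \item By extending it one point at a time, $h$ extends to an elementary bijection from $\acl(\dom h)$ onto $\acl(\ran h)$.
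\end{enumerate}
Given closed $X\subseteq Y$ and $a,b\in Y\setminus X$, take two bases of $Y$ over $X$, one beginning with $a$ and the other with $b$.
They have the same length, so (i) and (ii) give an elementary permutation of $Y$ that fixes $X$ pointwise and sends $a$ to $b$.
For closed $Z\supseteq Y$, extend it by the identity on a basis of $Z$ over $Y$, and then to a permutation of $Z$ by (ii).
Elementary maps preserve $\acl$, so $\acl$ is locally homogeneous.

Suppose that $\acl$ is degenerate. Call the sets $\acl(\{a\})\setminus\acl(\varnothing)$, for $a\notin\acl(\varnothing)$, \emph{blocks}.
They partition $A\setminus\acl(\varnothing)$ by exchange, and they have a common size $v$ by (i) and (ii).
A finite closed set is the union of $\acl(\varnothing)$ and finitely many blocks.
By degeneracy, points taken from distinct blocks are independent.
Hence, by (i) and (ii), there is an elementary bijection between any two closed sets with the same number of blocks.

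It thus suffices to find, for each $p$, one closed set with $p$ blocks that has the required property.
Its existence is a first-order statement, so we may work in $L[T]$.
By Ramsey's theorem and compactness, some model of $T$ contains an infinite sequence of enumerations of distinct blocks that is indiscernible over $\acl(\varnothing)$.
This sequence is totally indiscernible over $\acl(\varnothing)$, and its first $p$ terms are as required.
\end{proof}

The remaining step extends the counting argument given for strictly amorphous sets in \cite[Theorem~5.3]{Hu2025}.

\begin{proof}[Proof of Theorem~\ref{amorphous}]
The implication from (1) to (2) is \cite[Theorem~3.2]{Hu2025}, and (2) trivially implies (3).
Suppose that (3) holds and (1) fails.
The set $\mathscr{P}(A)^n$ is a union of $2^n$ copies of $\fin(A)^n$, so there is a non-injective surjection $g$ from $\fin(A)^n$ onto itself.
Let $\mathfrak{A}$ be the structure on $A$ which has, for each choice of the lengths of the tuples $\bar{b}_i$ and $\bar{c}_i$, the relation
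\[
g(\ran\bar{b}_0,\dots,\ran\bar{b}_{n-1})=(\ran\bar{c}_0,\dots,\ran\bar{c}_{n-1}).
\]
Since (1) fails, the pregeometry $\acl$ of $\mathfrak{A}$ is degenerate. Take $v$ as in Lemma~\ref{blocks}.

Let $x\in\fin(A)^n$ and $X=\acl(\hat{x})$, and take $\bar{a}_0,\dots,\bar{a}_{p-1}$ for $X$ as in that lemma.
For every $y$, each coordinate of $g(y)$ is a finite set definable over $\hat{y}$. Hence $g$ maps $\mathscr{P}(X)^n$ into itself.
There it commutes with every elementary permutation of $X$.

Write $i\sim j$ if exchanging $\bar{a}_i$ with $\bar{a}_j$ fixes $x$;
that is, if corresponding entries of $\bar{a}_i$ and $\bar{a}_j$ belong to the same coordinates of $x$.
This equivalence relation has at most $2^{vn}$ classes.
If $i\sim j$, then the same exchange fixes every iterate $g^q(x)$.
So $g^q(x)$ is determined by its restrictions to $\acl(\varnothing)$ and to one fixed tuple $\bar{a}_i$ from each class. Consequently,
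\[
|\{g^q(x)\mid q\in\omega\}|\leqslant N,\qquad\text{where }N=2^{n(|\acl(\varnothing)|+v2^{vn})}
\]
does not depend on $x$.

On the other hand, $g$ has a non-periodic point $x_0$, and finitely many choices give $x_1,\dots,x_N$ with $g(x_{q+1})=x_q$.
Then $x_0,\dots,x_N$ are $N+1$ distinct iterates of $x_N$, a contradiction.
\end{proof}

\end{document}
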